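# Getting neutral clusters to help in Quantum Error Correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Decodoku project produced a decoder for qudit surface codes that keeps its neutral clusters, in the hope that this would protect it from fractal errors. We show that on an $L\times L$ torus this decoder is defeated by $\Theta(\sqrt L)$ errors and has no threshold. We then prove threshold theorems, with exponents of sharp order, for other ways of treating neutral clusters. At a small constant error rate $p$, discarding them gives failure probability $p^{\Theta(L^{\log_3 2})}$ under worst-case local stochastic noise, and using them as shortcuts gives $p^{\Theta(L/\log L)}$. Keeping the whole region searched by each cluster removes the logarithm. The upper bounds hold for arbitrary anyon models, including non-Abelian ones, with perfect measurements.

## Introduction

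Consider an $L\times L$ square grid with periodic boundaries. Its sites stand for the plaquettes of a surface code, and its edges for qudits with $q$ levels. An error assigns a value in $\mathbb Z_q$ to each oriented edge, and its *weight* is the number of nonzero values. The net flow into a site is its charge, and charged sites are called *defects* or *anyons*. A decoder must cancel all the charges. Error and correction together then form a cycle, whose homology class in $\mathbb Z_q^2$ is the logical error.

Many decoders gather defects into clusters and discard those that become neutral. They are fooled by errors arranged like a Cantor set. Working from the methods of a Decodoku player, Wootton proposed keeping neutral clusters available for later merges [1]. He suggested that this might outperform the *shortcuts* of Hutter, Loss and Wootton [2], and left open whether it avoids fractal errors.

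We answer these questions and give decoders that do better. The results are as follows, with the decoders defined below.

| Decoder | Lightest fatal error | Failure probability at small fixed $p$ |
|---|---|---|
| Nearest [1] | $\Theta(\sqrt L)$ | tends to $1-q^{-2}$ |
| Discard | $\Theta(L^{\log_3 2})$ | $p^{\Theta(L^{\log_3 2})}$ |
| Shortcut | $\Theta(L/\log L)$ | $p^{\Theta(L/\log L)}$ |
| Growth | $\Theta(L)$ | $p^{\Theta(L)}$ |

The main content is the last column. It does not follow from the middle one, since a typical error has weight of order $L^2$. The first row shows that the two can disagree completely.

For qubits, matching already gives exponential suppression [3], but it does not extend directly to general qudits or non-Abelian anyons. For these, the closest earlier result is due to Wootton and Hutter [4], building on Bravyi and Haah [5]. Their argument gives an exponent of order $L^{\log_5 2}\approx L^{0.43}$ for decoders that discard neutral clusters, and explicitly excludes shortcuts.

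More recently, Yoshida, Lake and Yamasaki [6] treated qubit codes under circuit-level noise. For some $\eta>0$, they obtained exponents $\Omega(L^\eta)$ for the greedy decoder and $\Omega(L^{\eta/\log\log L})$ for the union-find decoder [7]. Ren *et al.* [8] proved a circuit-level threshold for non-Abelian phases, with a quasi-stretched-exponential lifetime. Kim and McGinley [9] study non-Abelian recovery by information-theoretic methods. Our improvement is in the exponent achieved by explicit, efficient decoders. Unlike [6, 8], we assume that measurements and corrections are perfect.

Distances are Manhattan distances on the torus unless stated otherwise. Distances and diameters for sets of edges refer to their endpoints.

## Postmortem for the nearest-cluster decoder

The decoder of [1], which we call *Nearest*, runs as follows.

1. Make each defect a cluster.
2. Merge each non-neutral cluster with the nearest other cluster, whether or not that one is neutral.
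3. Repeat until all clusters are neutral, and then annihilate their defects.

The outline in [1] leaves some details open, so we fix them here. The distance between clusters is that of their closest pair of defects, with ties broken by any fixed order on pairs of sites. Each merge draws a *link*, which is a fixed shortest path between that pair. Charges are annihilated by moving them along the links. Merges may be sequential or simultaneous.

**Theorem 1.** *Let $q\ge2$.*

*(a) Nearest corrects every error of weight less than $\sqrt{L/2}$. For large $L$, it fails on some error of weight at most $2\sqrt L+1$.*

*(b) Fix $0<p<1$, and give each edge an independent, uniformly random nonzero error with probability $p$. As $L\to\infty$, the logical error left by Nearest tends to the uniform distribution on $\mathbb Z_q^2$.*

Both parts use the following observation. Each merge uses the least pair leaving some set of defects, so that pair belongs to the minimum spanning tree $T$ of the defects. A tree supports only one flow that cancels a given set of charges. The correction is therefore this unique flow on $T$.

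### Worst-case errors

Suppose the error has weight $w$. Each connected component of the error is neutral. For any non-neutral cluster, some component therefore has defects both inside and outside it. Hence every link has length at most $w$. There are at most $2w-1$ links, so error and correction occupy at most $2w^2$ edges. If $2w^2<L$, they cannot wind around the torus.

Conversely, place a string of $k=\lceil\sqrt L\rceil$ equal errors along a row. Spread $\lfloor L/k\rfloor$ single errors over the rest of the row, leaving gaps of length between $1$ and $k-1$. The defects lie on a circle. Their minimum spanning tree joins all consecutive pairs except the most distant pair, which are the ends of the long string. The correction lies on the row and avoids this string, so the residual cycle winds around the torus. This proves (a).

### Random errors

We will find many independent changes to the error that alter the logical class while leaving $T$ essentially unchanged.

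Let $R=\lceil(\ln L)^{2/3}\rceil$ and $n=\lfloor L/R\rfloor$. Divide the torus into an $n\times n$ array of boxes with sides between $R$ and $2R$. Mark $\lfloor R/8\rfloor^2$ sites in each box, with all marked sites at least 8 apart. Call a marked site a *socket* if its four neighbours are defects and there is no defect at distance 2 or 3 from it. Its own charge may be anything.

A marked site is a socket if, among the edges touching its ball of radius 3, exactly the four central ones are faulty. These events are independent and have a probability $\eta(p)>0$. The probability that some box has no socket is thus at most $L^2(1-\eta)^{\lfloor R/8\rfloor^2}$, which tends to zero.

Let $X$ consist of the set of sockets and the set of defects that are not sockets. Condition on a value of $X$ for which every box has a socket. Let $T_X$ be the minimum spanning tree of all the sites in $X$, including all sockets.

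We claim that correcting along $T_X$ gives the same logical error as correcting along $T$. Build both trees by Kruskal's algorithm, which examines pairs in increasing order and keeps those that close no cycle. The vertices within distance 1 of a socket form its *cross*. They are within distance 2 of each other and at least 3 from all other vertices. Once pairs of length at most 2 have been examined, each cross is therefore a component.

A longer pair $(c,x)$ with $c$ a socket is always rejected. Indeed, a neighbour of $c$ is strictly closer to $x$, and so is already connected to it. The two trees thus differ only inside crosses, and their other links carry the same flows. The corrections differ by a cycle supported in disjoint $3\times3$ squares, which proves the claim.

For any error $e$ whose defects lie among the sites of $X$, let $\Lambda(e)$ be the class left after correcting along $T_X$. The map $\Lambda$ is additive, and sends a cycle to its own homology class.

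Let $\chi$ be a nontrivial character of $\mathbb Z_q^2$. Exchanging rows and columns if necessary, assume $\chi(1,0)\ne1$. Choose one socket in each box. In each row of boxes, join consecutive chosen sockets by shortest paths. These paths have length at most $6R$, stay in that row, and add up to a cycle of class $(1,0)$. In row $i$, one of them, $\gamma_i$, must therefore satisfy $\chi(\Lambda(\gamma_i))\ne1$.

The paths $\gamma_1,\dots,\gamma_n$ are disjoint and depend only on $X$ and $\chi$. The change
$$e\mapsto e+\sum_i a_i\gamma_i,\qquad a_i\in\mathbb Z_q,$$
alters only the charges of sockets, and so preserves $X$. Condition further on an orbit of these changes. The $a_i$ are then independent. Each takes every value with probability at least $\mu^{6R}$, where $\mu=\min\{1-p,\ p/(q-1)\}$. Since $\sum_a\chi(\Lambda(\gamma_i))^a=0$, the conditional expectation obeys
$$|\mathbb E\,\chi(\Lambda(e))|\le(1-q\mu^{6R})^n .$$
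This tends to zero, because $n\mu^{6R}=L^{1-o(1)}$. All nontrivial Fourier coefficients of the logical error therefore vanish in the limit, proving (b). ∎

## Decoding based on fusion

We now allow a general anyon model on the grid, in the single-shot setting of [4]. A faulty edge undergoes an arbitrary charge-conserving operation on its two sites. The decoder can move anyons along edges, fuse them, and measure the charge at a site. The set $E$ of faulty edges is *local stochastic* with rate $p$, meaning that $\Pr(A\subseteq E)\le p^{|A|}$ for every edge set $A$.

The *history* is the graph formed by the errors and the moves made so far. Every anyon lies on it. Call a graph *contractible* if none of its cycles winds around the torus. We require only the following two properties of a contractible component of the history.

- **(A1)** It cannot hold exactly one anyon.
- **(A2)** If it holds no anyon, its net action is trivial, and it can be struck from the history.

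For $\mathbb Z_q$ codes these are immediate. In general they are the standard facts that operations within a disc conserve its total charge, and act trivially on the code space if they leave no anyons. Decoding succeeds if the whole history is struck out.

The *Discard* decoder does the following in rounds $r=1,2,\dots$

1. Call two anyons neighbours if their distance is at most $r$. Clusters are the connected components of this relation.
2. Choose a spanning tree of neighbouring pairs in each cluster, and join each of its pairs by a simple shortest path, called a link.
3. Move the anyons of each cluster along its links to the site of one of them, and measure the resulting charge.

This is a version of the decoders in [10, 11].

The *Shortcut* decoder is the same, except that edges on the links of earlier rounds are *free*: they have length zero in steps 1 and 2. The idea is from [2], where shortcuts pass through the positions of earlier anyons. Here whole links are free.

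The *Growth* decoder adapts the cluster growth of [7] to fusion. Initially no edge is free. A *region* is a connected component of the graph made of all sites and the free edges. In each round, every region holding an anyon makes all edges leaving it free. Anyons that now share a region are fused by moves inside it.

Each decoder stops within $L$ rounds, declaring failure if an anyon remains. Each needs only polynomial classical computation.

**Theorem 2.** *Let $C=10^{16}$ and $p\le1/(2C)$. For every anyon model satisfying (A1) and (A2), and all local stochastic noise of rate $p$,*
$$P_{\rm fail}\le4L^2(Cp)^{w_*},\qquad 
w_*=\begin{cases}(L/4)^{\log_3 2}&\text{for Discard},\\[2pt] L/(84+36\ln L)&\text{for Shortcut},\\[2pt] L/36&\text{for Growth}.\end{cases}$$
*Conversely, on every $\mathbb Z_q$ code, each decoder fails on some error of weight $O(w_*)$. There is therefore local stochastic noise of rate $p$ for which $P_{\rm fail}\ge p^{O(w_*)}$.*

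### Islands of errors

The proofs in [4, 5, 6] separate groups of errors according to their diameters. We separate them according to their weights. This rule is borrowed from the contours used for long-range Ising models by Cassandro *et al.* [12], following Fröhlich and Spencer, and in higher dimensions by Affonso, Bissacot and Maia [13].

Let $K=10^5$. Call an edge set *bound* if it is a single edge, or the disjoint union of two bound sets $A,B$ with
$$\operatorname{dist}(A,B)\le K\min(|A|,|B|)^3 .$$
Starting from the single edges of $E$, form such unions for as long as possible. This partitions $E$ into bound sets, which we call *islands*. Distinct islands satisfy
$$\operatorname{dist}(I,J)>K\min(|I|,|J|)^3.\tag{1}$$

**Lemma 1.** *If $Cp\le1/2$, the probability that $E$ contains a bound set of weight at least $w_*$ is at most $4L^2(Cp)^{w_*}$.*

*Proof.* A bound set of weight $w$ is built by $w-1$ unions. For each union, join a closest pair of edges from its two parts, and label this join by the weight of the smaller part. The joins form a tree on the $w$ edges, with labels $n_1,\dots,n_{w-1}$.

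At most $\max(0,w/t-1)$ labels are at least $t$. This follows by induction on the unions. If both parts have weight at least $t$, their two bounds and the new label add up to $w/t-1$. Otherwise neither the smaller part nor the new label contributes. The $i$th largest label is thus at most $w/i$, and
$$\prod_i n_i\le w^w/w!\le e^w .$$

The set is determined by a root edge, an ordered rooted tree, its labels, and the position of each child relative to its parent. There are $2L^2$ roots and at most $4^w$ trees. At most $40\rho^2$ edges lie within distance $\rho\ge1$ of a given edge. The number of bound sets of weight $w$ is therefore at most
$$2L^2\,4^w\!\!\sum_{\prod n_i\le e^w}\ \prod_i40K^2n_i^6\ \le\ 2L^2\,4^we^{8w}\Big(40K^2\sum_{t\ge1}t^{-2}\Big)^{w-1}\le\ 2L^2C^w .$$
Each lies in $E$ with probability at most $p^w$. Summing over $w\ge w_*$ gives the result. ∎

The next lemma shows that light islands cannot supply most of a long path.

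**Lemma 2.** *Let $\varphi$ be positive, with $\varphi(k)/k$ nondecreasing and $\varphi(k)\le14k^2$. Suppose each island $J$ is said to own some edges, all within distance $2700|J|^3$ of $J$. Let $\gamma$ be a simple path or cycle on which each $J$ owns at most $\varphi(|J|)$ edges. If all but at most $h$ edges of $\gamma$ are owned by islands of weight at most $k$, then $\gamma$ has length at most $2h+6\varphi(k)$.*

*Proof.* Let $\ell$ be the length, and consider islands with weight in $[2^i,2^{i+1})$. By (1), edges owned by two different such islands are more than $(K-2\cdot2700\cdot8)8^i\ge K8^i/2$ apart. At most $1+2\ell/(K8^i)$ of these islands therefore own an edge of $\gamma$. Hence
$$\ell-h\le\sum_{2^i\le k}\Big(1+\frac{2\ell}{K8^i}\Big)\varphi\big(\min(k,2^{i+1})\big)\le3\varphi(k)+\frac{224}{K}\,\ell .$$
The first term uses $\sum_{2^i\le k}\min(k,2^{i+1})\le3k$, and the second uses $\varphi(2^{i+1})\le56\cdot4^i$. Since $224/K<1/2$, the result follows. ∎

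By Lemma 1, it remains to show that each decoder succeeds whenever $E$ contains no bound set of weight at least $w_*$. The arguments below hold for all fusion outcomes.

### Discard

Here we use a different partition into bound sets. Starting from single errors, unite two groups whenever their distance is at most the smaller of their diameters.

Put $\beta=\log_2 3$. Every group $A$ has diameter at most $|A|^\beta$, by induction using
$$a^\beta+2b^\beta\le(a+b)^\beta\qquad(a\ge b).$$
This inequality holds because $(x+1)^\beta-x^\beta$ is increasing and equals 2 at $x=1$. The same recursion underlies the worst-case bounds in [11, 14]. It follows that all groups are bound sets, so we may assume that all have diameter less than $L/4$.

Call a group *live* while it has anyons. Its *record* consists of its errors and the links drawn between its anyons. We show by induction on rounds that the records of live groups are contractible and share no sites, and that all other groups have been struck out.

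A record within distance $\delta/2$ of a group of diameter $\delta$ lies in a ball of radius $3\delta/2<(L-1)/2$, and so is contractible. In particular, the claim holds at the start.

At the start of round $r$, every anyon sits at an endpoint of an error, and any two are at least $r$ apart. A live group has at least two anyons by (A1), so its diameter $\delta$ is at least $r$. Two live groups are therefore more than $r$ apart, and no link joins them. All links so far have length at most $r$, so each record lies within $r/2\le\delta/2$ of its group. The records of live groups thus remain disjoint and contractible. Any group left without anyons is struck out by (A2).

No group is live once $r\ge L/4$, so decoding succeeds. The same argument covers the greedy decoder that fuses one closest pair at a time, with $r$ the current least distance between anyons.

### Shortcut

Let $\varphi(k)=k(14+6\ln k)$. If all islands have weight less than $w_*$, then $6\varphi(|I|)<L$ for every island $I$.

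Define live islands and their records $H_I$ as above. An island *owns* its errors, and those edges of its links that were not free when the link was drawn. Every free edge thus has an owner. For an island $I$ of weight $k$, let $m_r$ be the number of its anyons at the start of round $r$. We prove that the following statements hold after round $r$.

1. No anyon of $I$ has been clustered with an anyon of another island, and $H_I$ lies within distance $100r^3$ of $I$.
2. The island $I$ has been live in at most $3k$ rounds and owns at most $\varphi(k)$ edges. Also $m_{r+1}\le6k/(r+1)$.
3. The union of all records is contractible. Records of live islands share no sites, and all other islands have been struck out.

Records stop changing once their islands have no anyons. Statements 1 and 2 therefore put all edges owned by $I$ within distance $100(3k)^3$ of $I$, as Lemma 2 requires.

For $r=0$, statements 1 and 2 hold because $m_1\le2k$, and statement 3 follows as in the topology step below. Now assume the statements up to round $r-1$. By (A1), each anyon of a live island $I$ is connected within $H_I$ to another anyon of $I$. Thus $2\le m_r\le6k/r$, and so $k\ge r/3$.

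*Locality.* Call an island *heavy* if its weight is at least $r/3$. All live islands are heavy, and by (1) heavy islands are more than $200r^3$ apart.

Let $I$ be live. Let $\gamma$ be a simple path starting on $H_I$, with at most $r$ non-free edges, on which each island $J$ owns at most $\varphi(|J|)$ edges. We claim that $\gamma$ stays within distance $100r^3$ of $I$.

Otherwise let $x$ be its first site beyond this distance, and let $y$ be its last site in $H_I$ before $x$. No site before $x$ lies in the record of another heavy island. Every free edge between $y$ and $x$ is therefore owned by an island of weight less than $r$. By Lemma 2, this stretch has length at most $2r+6\varphi(r)\le100r^2$. Then
$$\operatorname{dist}(x,I)\le100(r-1)^3+100r^2\le100r^3,$$
which is a contradiction. The claim applies to a shortest path from an anyon of $I$ to any neighbour, and so proves statement 1.

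*Counting.* We use a ball-packing argument of the kind familiar from greedy Steiner trees [15]. Let $d$ be the decoder's distance in round $r$, and let $a$ be an anyon of $I$ with no neighbour. A path in $H_I$ leads from $a$ to another anyon, whose $d$-distance from $a$ exceeds $r$. All non-free edges of this path are errors of $I$. For each integer $j\ge0$ with $2j+1\le r$, some error of $I$ therefore has endpoints at $d$-distances $j$ and $j+1$ from $a$.

This assigns at least $r/2$ errors to $a$. No error is assigned to two such anyons, since their $d$-distance would then be at most $r$. So at most $2k/r$ anyons of $I$ have no neighbour. The number of other anyons is at least halved by fusion, giving
$$m_{r+1}\le m_r/2+k/r .$$
For $r\ge2$ this is at most $4k/r\le6k/(r+1)$. For $r=1$ we simply use $m_2\le2k$.

A cluster of $t$ anyons uses $t-1$ links and loses at least $t-1$ anyons. A link drawn in round $s$ has at most $s$ non-free edges. The number of edges owned by $I$ is therefore at most
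$$k+\sum_{s=1}^r s(m_s-m_{s+1})\le k+\sum_{s=1}^r m_s\le k+6k(1+\ln 3k)\le\varphi(k).$$
This proves statement 2.

*Topology.* Every edge in a record has an owner. Apply Lemma 2 with $h=0$ and $k$ the largest island weight. Every simple cycle in the union of the records then has length less than $L$, so this union is contractible. The records of islands that were live in round $r$ share no sites, by statement 1 and (1). Those left without anyons are struck out by (A2). This proves statement 3.

By statement 2 every island eventually loses all its anyons, so decoding succeeds.

### Growth

We repeat the induction with $\varphi(k)=6k$. Weights less than $L/36$ again give $6\varphi(|I|)<L$. The record $H_I$ now consists of $I$ and all regions that have held one of its anyons. The island owns its errors and the edges made free by regions holding its anyons. Statement 2 is replaced by
$$m_1+\dots+m_r\le2k.\tag{2}$$

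*Counting.* At the start of a round, each region holds at most one anyon. Each anyon of $I$ is connected within $H_I$ to another, so some error of $I$ leaves its region and becomes free in that round. An error becomes free only once, and at that time it leaves two regions. This proves (2). In particular, $I$ is live in fewer than $3k$ rounds, so live islands are again heavy.

An island may now own many edges, so we must choose our paths. Build a spanning forest of the free edges by adding them in the order in which they became free, skipping any that close a cycle. Every past or present region is spanned by a subtree. A forest path therefore uses at most two of the edges leaving that region. By (2), it contains at most $4k$ edges made free by $I$, along with at most $k$ errors of $I$. Even after adding one arbitrary edge, it has at most $\varphi(k)$ edges owned by $I$.

*Locality.* Let $N_I$ be the set of sites reached from a region holding an anyon of $I$ by at most one new edge, followed by a path in the old forest. The locality claim proved above puts $N_I$ within distance $100r^3$ of $I$. These sets are therefore disjoint for different live islands. Each $N_I$ is a union of old regions and contains both ends of every edge that $I$ makes free in this round. It is thus a union of new regions, which proves statement 1.

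*Topology.* Use errors to extend the new forest to a spanning forest of the union of the records. The bound on owned edges still holds for its paths. Each fundamental cycle is a forest path plus one edge, so it has length less than $L$ by Lemma 2. Fundamental cycles generate all cycles, so the union is contractible. Statement 3 and the success of decoding follow as before.

### Fatal error patterns

For the converse in Theorem 2 we use the Cantor-like patterns of [2, 11, 16], adjusted to fit every large $L$. All errors have value 1 and point the same way along one row.

A *block* is either an unbroken string, or two blocks separated by a gap shorter than the span of each. Here *span* means total width for Discard, and number of errors for Shortcut. Fill the row with one block and a final gap shorter than its span.

We claim that round $r$ closes exactly the gaps of length $r$. Suppose this holds for earlier rounds, so that the anyons are the ends of the gaps of length at least $r$. The stretch between consecutive open gaps contains a whole block flanking one of them. Its length in the decoder's metric therefore exceeds $r$. Shortest paths stay on the row, so the only neighbours are the two ends of each gap of length $r$, and these annihilate. In the end every gap is filled, leaving a logical error.

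For Discard, start with width $W=\lfloor L/2\rfloor+1$. Split any block of width $W\ge7$ into two of width $\lfloor W/3\rfloor+1$ and a gap, and make narrower blocks unbroken. Each split divides $W-3/2$ by at least 3, so the weight is at most $6L^{\log_3 2}$.

For Shortcut, pair up $2^n$ strings of length 2 recursively. A gap between blocks of $2^{j+1}$ errors may have any length from 1 to $2^j$, and the final gap has length 1. The total length can be any integer from $3\cdot2^n$ to $(n+4)2^{n-1}$. Choose the least $n$ with $(n+4)2^{n-1}\ge L$. For $n\ge9$ we have $L>(n+3)2^{n-2}\ge3\cdot2^n$, so length $L$ is attainable. The weight is $2^{n+1}<8L/(n+3)=O(L/\log L)$.

For Growth, split a row into two nearly equal arcs. The error with value $1$ on one arc and the error with value $-1$ on the other have the same defects, but differ by a winding cycle. The decoder fails on one of them.

In each case, applying a fatal error of weight $w$ with probability $p^w$, and no error otherwise, is local stochastic noise of rate $p$. This completes the proof of Theorem 2. ∎

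## Conclusions

The way in which neutral clusters are remembered determines how well a decoder scales. Merging with the nearest one lets a charge hop across the code on unrelated errors, and destroys the threshold. Using them as shortcuts gives an exponent within a logarithm of the optimum. Keeping their search regions gives the immunity to fractal errors sought in [1], for qudit and non-Abelian codes alike.

Our threshold constant is very small, much smaller than that of [4], and says little about performance at practical sizes. The lower bounds in Theorem 2 concern the worst local stochastic noise, whereas Theorem 1(b) concerns independent noise. We have not determined whether the same exponents can be reached for non-Abelian anyons with faulty measurements.
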